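\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lp}{\Delta_p}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}

\begin{document}

\subjclass[2020]{35B51, 35J92, 35B50, 35J70, 35J75}
\keywords{$p$-Laplace equations; strong comparison principle; sign-changing source; critical set; sliding method; counterexample}

\title[Strong comparison with sign-changing sources]{The strong comparison principle for $p$-Laplace equations with sign-changing sources, and a smooth counterexample}
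\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an ordered subsolution and supersolution of $-\Delta_pu=f(x,u)$ can touch without coinciding. The local theory of Damascelli and Sciunzi, recently improved by Le, excludes this when the source has a strict sign and $p>\frac32$. We treat sources that vanish or change sign, for every $1<p<\infty$.

In every dimension we prove that the two functions coincide near a contact point unless both $f$ and $D_xf$ vanish there. In particular the strong comparison principle holds for generic smooth sources $f(x)$. If $f(x)$ has no zero of infinite order, we prove that the principle holds in the plane, and that in higher dimensions it holds outside a closed null set. We also show that the principle is false in general: for every $p\ne2$ there is a $C^\infty$ source on a rectangle, positive off a segment, with two ordered solutions that touch exactly on that segment. Thus in the plane the principle is true for all real analytic sources and false for some smooth ones.

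The positive results use neither weighted Sobolev spaces nor second derivatives of solutions. We raise the lower solution through a continuous family of solutions, and compare consecutive members after a small translation and dilation.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of the results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $N\ge2$ and $1<p<\infty$, a domain $\Omega\subseteq\R^N$ and a locally Lipschitz function $f:\Omega\times\R\to\R$. We study pairs $u,v\in C^1(\Omega)$ which satisfy, in the weak sense,
\begin{equation}\label{eq:main}
-\Lp u\le f(x,u),\qquad -\Lp v\ge f(x,v),\qquad u\le v\qquad\text{in }\Omega,
\end{equation}
where $\Lp u=\Div(|Du|^{p-2}Du)$. The \emph{strong comparison principle} is the assertion that either $u\equiv v$ or $u<v$ in $\Omega$. A point where $u=v$ is called a \emph{contact point}.

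Near a contact point with $Du\ne0$, the difference $v-u$ satisfies a uniformly elliptic linear inequality and therefore vanishes identically \cite{Dam,PS}. The problem concerns contact points which are critical for both functions. There the coefficients of the linear inequality have size $(|Du|+|Dv|)^{p-2}$, and very little is known in advance about this quantity.

\subsection{The state of the art and the sign condition}
Several results remove the difficulty by information on the contact set or on the boundary values; see \cite{GV,CT,LP,RS}. For $p$-harmonic functions in the plane, critical points are isolated and the principle is due to Manfredi \cite{Man}. The main result which is local and valid in all dimensions is the following.

\medskip
\noindent\textbf{Theorem A (Damascelli--Sciunzi \cite{DS}, Le \cite{Le}).}
\emph{Let $p>\frac32$. Suppose that one of $u,v\in C^1(\Omega)$ is a positive solution of $-\Lp w=h(w)$, with $h$ positive and locally Lipschitz on $(0,\infty)$, and that for some $\Lambda\in\R$}
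\begin{equation}\label{eq:Lambda}
-\Lp u+\Lambda u\le-\Lp v+\Lambda v,\qquad u\le v\qquad\text{in }\Omega .
\end{equation}
\emph{Then $u\equiv v$ or $u<v$.}
\medskip

In \cite{DS} this is stated for solutions of the Dirichlet problem and $p>\frac{2N+2}{N+2}$; the range $\frac32<p<2$ is reached in \cite{Le}. Both proofs run Moser's iteration with the weight $|Du|^{p-2}$. They need integrability of negative powers of $|Du|$, and this comes from the strict sign of the source. Sciunzi \cite{Sci} allowed the source to vanish in a controlled way, again for $p>\frac{2N+2}{N+2}$. For $p\le\frac32$ the weight need not be integrable, and the validity of Theorem A is left open in \cite{Le}.

On the negative side, the principle can fail for $p>2$ because of an absorption term \cite{CT}; see also Remark \ref{rem:double}. Such examples do not concern the $p$-Poisson equation $-\Lp u=f(x)$. We therefore ask what happens at the zeros of the source, and whether for the $p$-Poisson equation any hypothesis beyond smoothness is needed.

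\subsection{Main results}
The first theorem shows that the source may change sign, provided that it does so transversally. There is no restriction on $p$ or $N$, and neither function has to be a solution.

\begin{theorem}[Nondegenerate sources]\label{thm:main1}
Let $1<p<\infty$, $N\ge2$, let $u,v$ satisfy \eqref{eq:main}, and let $u(x_0)=v(x_0)=t_0$. Assume that one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $f(x_0,t_0)\ne0$;
\item $f$ is of class $C^1$ near $(x_0,t_0)$ and $D_xf(x_0,t_0)\ne0$.
\end{enumerate}
Then $u\equiv v$ in a neighbourhood of $x_0$.
\end{theorem}

For the $p$-Poisson equation we can also treat degenerate zeros. A zero of $f\in C^\infty(\Omega)$ has \emph{infinite order} if all derivatives of $f$ vanish there.

\begin{theorem}[Zeros of finite order]\label{thm:main2}
Let $1<p<\infty$ and let $f=f(x)\in C^\infty(\Omega)$ have no zero of infinite order. Let $u,v$ satisfy \eqref{eq:main}, with $u\not\equiv v$.
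\begin{enumerate}[label=\rm(\roman*)]
\item If $N=2$, then $u<v$ in $\Omega$.
\item If $N\ge3$, then $u<v$ outside the closed null set $\{f=0,\ Df=0\}$.
\end{enumerate}
\end{theorem}

The third theorem shows that smoothness of the source is not enough, even when the source is positive almost everywhere.

\begin{theorem}[Failure of the strong comparison principle]\label{thm:main3}
Let $1<p<\infty$, $p\ne2$, and $N\ge2$. There are a box $\Omega=(-r_*,r_*)\times(-1,1)^{N-1}$, a function $f\in C^\infty(\overline\Omega)$ with $f>0$ for $x_1\ne0$, and weak solutions $u\in C^\infty(\overline\Omega)$, $v\in C^1(\Omega)$ of
\[
-\Lp u=f=-\Lp v\qquad\text{in }\Omega,
\]
such that $u=v$ on $\{x_1=0\}$ and $u<v$ on $\{x_1\ne0\}$. There is also a solution $\tilde v\in C^1(\Omega)$ with $\tilde v=u$ for $x_1\le0$ and $\tilde v>u$ for $x_1>0$.
\end{theorem}

\subsection{The mechanism}
The operator $\Lp$ commutes with translations, and with dilations up to a constant factor. Under the hypotheses of Theorem \ref{thm:main1}, a suitable small translation or dilation turns a solution into a \emph{strict} subsolution. We prove that the displaced copy of $u$ stays below $v$, up to the boundary of the set $\{u<v\}$. At a contact point this forces one of the two functions to have an extremum relative to a wide cone. That is impossible at a critical point, by $C^{1,\alpha}$ regularity.

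The displacement is carried out in many steps of size $\eps$, along a family of solutions $u_s$ lying between $u$ and $v$. If a single step fails by an amount $\eps Z$ at some point, then $|Du_s|\ge cZ$ there. So the unknown weight is controlled by the very function that we want to estimate. The strict inequality in the equation then makes $Z$ vanish, as in a dead core problem.

Comparison with translates is the sliding method of Berestycki and Nirenberg \cite{BN}. The idea of converting a gap between two solutions into a displacement in an open set of directions is familiar from Caffarelli's work on free boundaries \cite{Caf}. The dead core estimate is a standard energy argument; see \cite{ADS}.

\subsection{Applications}
Combining Theorems \ref{thm:main2} and \ref{thm:main3} with \cite{Man} gives the following picture in two dimensions.

\begin{corollary}\label{cor:plane}
Let $N=2$ and $p\ne2$. The strong comparison principle for $-\Lp u=f(x)$ holds for every real analytic $f$, and fails for some nonnegative $f\in C^\infty$.
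\end{corollary}

In all dimensions we obtain the principle in the form \eqref{eq:Lambda}, for indefinite weights and for generic sources. Case (a) below also answers the question of \cite{Le} on the range $1<p\le\frac32$.

\begin{corollary}\label{cor:appl}
Let $1<p<\infty$ and let $u,v\in C^1(\Omega)$ satisfy \eqref{eq:Lambda}. Let $w$ be one of $u,v$. Then $u\equiv v$ or $u<v$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $-\Lp w=h(w)$, where $h$ is locally Lipschitz and $h(w)$ has no zeros;
\item $-\Lp w=a(x)h(w)$, where $a$ and $h$ are of class $C^1$, $h(w)$ has no zeros, and $0$ is a regular value of $a$;
\item $-\Lp w=f_0(x)+c$, where $f_0\in C^\infty(\Omega)$ and $c$ lies outside a null subset of $\R$ depending only on $f_0$.
\end{enumerate}
\end{corollary}

\subsection{Optimality, and what is not proved}
By Theorem \ref{thm:main3}, the finite order hypothesis cannot be dropped from either part of Theorem \ref{thm:main2}. Remark \ref{rem:double} shows that in Theorem \ref{thm:main1} a nonzero first derivative cannot be replaced by a nonzero second derivative. We do not settle the case $f\equiv0$, $N\ge3$, and we do not know whether the exceptional set in Theorem \ref{thm:main2}(ii) can contain contact points.

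\subsection{Organization}
Section \ref{sec:prelim} lists the classical facts we use and proves a boundary lemma for cones. Section \ref{sec:iter} contains two iteration lemmas, and Section \ref{sec:slide} the sliding inequality. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Section \ref{sec:proofs}, the corollaries in Section \ref{sec:appl}, and Theorem \ref{thm:main3} in Section \ref{sec:counter}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and
\[
A(\xi)=|\xi|^{p-2}\xi,\qquad \LL u=-\Lp u+\Lambda u .
\]
Whenever $\LL$ is used, $\Lambda\ge0$. The values of the constants $c,C>0$ may vary. For $|\xi|+|\xi'|>0$ and $\rho=(|\xi|+|\xi'|)^{p-2}$ one has \cite[Lemma 2.1]{Dam}
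\begin{equation}\label{eq:vector}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c_p\,\rho\,|\xi-\xi'|^2,\qquad |A(\xi)-A(\xi')|\le C_p\,\rho\,|\xi-\xi'| .
\end{equation}
We use the following known facts, in which $D$ is a bounded open set and $g\in L^\infty(D)$.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} \emph{Solvability and weak comparison.} For every bounded $\varphi\in W^{1,p}(D)$ there is a unique bounded weak solution of $\LL u=g$ with $u-\varphi\in W^{1,p}_0(D)$. If $u,v\in W^{1,p}(D)$ are bounded, $\LL u\le\LL v$ and $(u-v)^+\in W^{1,p}_0(D)$, then $u\le v$.
\item\label{F2} \emph{Regularity} \cite{DiB,Tol,Lie}. A bounded weak solution of $\LL u=g$ belongs to $C^{1,\alpha}_{\rm loc}(D)$ for some $\alpha\in(0,1)$. If $D$ is smooth and the boundary datum $\varphi$ is in $C^{1,\beta}(\overline D)$, then $u\in C^{1,\alpha}(\overline D)$. In that case $\alpha$ and a bound for the norm depend only on $N,p,\Lambda,D,\beta$ and on bounds for $\|g\|_\infty$, $\|u\|_\infty$ and $\|\varphi\|_{C^{1,\beta}}$.
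\item\label{F3} \emph{Noncritical contact} \cite[Theorem 1.4]{Dam}, \cite[Theorem 2.5.2]{PS}. If $u\le v$ are of class $C^1$, $\LL u\le\LL v$, $u(x_0)=v(x_0)$ and $Du(x_0)\ne0$, then $u\equiv v$ near $x_0$.
\item\label{F4} \emph{Strong maximum principle} \cite{Vaz}. A nonnegative $C^1$ function with $-\Lp w\ge0$ in a domain is either positive or identically zero.
\end{enumerate}

For a unit vector $e$, $0<\gamma<1$ and $r>0$, put
\[
\CC(e,\gamma,r)=\{x\in B_r:\ x\cdot e>\gamma|x|\} .
\]
The next lemma is a simple case of the known behaviour of $p$-superharmonic functions at conical points \cite{Tol83}. We include the short proof.

\begin{lemma}\label{lem:cone}
For every $\alpha\in(0,1)$ there is $\gamma=\gamma(N,p,\alpha)\in(0,\frac12)$ with the following property. Let $w$ be of class $C^1$ near the closure of $\CC=\CC(e,\gamma,r)$, and let $-\Lp w\ge0$ and $0\le w\le C|x|^{1+\alpha}$ in $\CC$. Then $w\equiv0$ in $\CC$.
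\end{lemma}

\begin{proof}
Let $e=e_1$, $\beta=1+\frac\alpha2$ and $\psi=x_1^\beta-(2\gamma|x|)^\beta$. In $\CC'=\CC(e,2\gamma,r/2)$ we have $x\cdot D\psi=\beta\psi>0$. Hence $\Lp\psi=|D\psi|^{p-2}\operatorname{tr}(aD^2\psi)$ there, with a symmetric matrix $a$ whose eigenvalues are $1$ and $p-1$. Since $x_1^{\beta-2}\ge|x|^{\beta-2}$,
\[
\operatorname{tr}(aD^2\psi)\ge\beta\big[(\beta-1)\min\{1,p-1\}-(2\gamma)^\beta Np\big]|x|^{\beta-2}\ge0
\]
if $\gamma$ is small. Suppose $w\not\equiv0$. Then $w>0$ in $\CC$ by \ref{F4}, so $w\ge c\psi$ on $\partial\CC'$ for some $c>0$. By \ref{F1} the same holds in $\CC'$. Thus $w(te)\ge c't^{\beta}$ for small $t>0$, which contradicts the upper bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two iteration lemmas}\label{sec:iter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

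Set
\[
p_-=\min\{p,2\},\qquad p_+=\max\{p,2\},\qquad \chi=\frac N{N-1}.
\]
For Lipschitz functions $\phi$ supported in a ball of radius $2$ we have $\|\phi\|_{L^{2\chi}}\le C_N\|D\phi\|_{L^2}$. We also use the elementary fact that nonnegative numbers with $I_{j+1}\le H\,b^{\,j}I_j^{1+\vartheta}$, where $b>1$ and $\vartheta>0$, tend to $0$ as soon as $I_0\le H^{-1/\vartheta}b^{-1/\vartheta^2}$.

\begin{lemma}[Dead core]\label{lem:dead}
Let $c,r\in(0,1]$ and let $Z$ be Lipschitz in $B_{2r}$, with $0\le Z\le1$. Assume that
\begin{equation}\label{eq:deadhyp}
\int Z^{p_+-2}|DZ|^2\eta^2+c\int Z\eta^2\le C_0\int Z^{p_-}|D\eta|^2\qquad\forall\eta\in C_c^\infty(B_{2r}).
\end{equation}
There are $\sigma_0,\kappa>0$, depending only on $N,p,C_0$, such that $\sup Z\le\sigma_0(cr)^\kappa$ implies $Z\equiv0$ in $B_r$.
\end{lemma}

\begin{proof}
Let $r_j=r(1+2^{-j})$ and $I_j=\int_{B_{r_j}}Z^{p_-}$. Take $\eta$ supported in $B_{r_j}$ and equal to $1$ on $B_{r_{j+1}}$, with $|D\eta|\le C2^j/r$. Apply the Sobolev inequality to $\eta Z^{p_+/2}$ and use $Z^{p_+}\le Z^{p_-}$. Then \eqref{eq:deadhyp} gives
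\[
\int_{B_{r_{j+1}}}Z+\Big(\int_{B_{r_{j+1}}}Z^{\chi p_+}\Big)^{1/\chi}\le\frac{C4^j}{cr^2}\,I_j .
\]
Since $1<p_-<\chi p_+$, we can write $p_-=(1-\theta)+\theta\chi p_+$ with $0<\theta<1$. H\"older's inequality yields
\[
I_{j+1}\le\Big(\frac{C4^j}{cr^2}\,I_j\Big)^{1+\vartheta},\qquad\vartheta=\theta(\chi-1)>0 .
\]
Hence $I_j\to0$ if $I_0\le C^{-1}(cr^2)^{1+1/\vartheta}$. As $I_0\le C\sup Z$, we may take $\kappa=2+2/\vartheta$.
\end{proof}

The second lemma is De Giorgi's local bound. We need to know that its constant is polynomial in the ellipticity ratio.

\begin{lemma}\label{lem:DG}
Let $\Gamma\ge1$ and let $Z\ge0$ be Lipschitz in $B_{2r}$, with
\[
\int|D(Z-k)^+|^2\eta^2\le\Gamma\int\big((Z-k)^+\big)^2|D\eta|^2\qquad\forall k\ge0,\ \forall\eta\in C_c^\infty(B_{2r}).
\]
Then $\sup_{B_r}Z^2\le C_N\Gamma^Nr^{-N}\int_{B_{2r}}Z^2$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. For $\ell>0$ put $k_j=\ell(1-2^{-j})$, $r_j=1+2^{-j}$ and $I_j=\int_{B_{r_j}}((Z-k_j)^+)^2$. The set $\{Z>k_{j+1}\}\cap B_{r_j}$ has measure at most $4^{j+1}\ell^{-2}I_j$. The inequalities of H\"older and Sobolev therefore give $I_{j+1}\le C\Gamma4^jI_j\,(4^j\ell^{-2}I_j)^{1/N}$. So $I_j\to0$ whenever $\ell^2\ge C_N\Gamma^NI_0$.
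\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A sliding inequality up to the contact set}\label{sec:slide}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $0<R\le1$, the function $g$ is bounded and continuous, and $u\le v$ are bounded weak solutions of $\LL u=g=\LL v$ in $B_{4R}$. We are given an open set $G\subset B_{4R}$ with $0\in\partial G$ and
\begin{equation}\label{eq:G}
u<v\ \text{ in }G,\qquad\quad u=v\ \text{ and }\ Du=0\ \text{ on }\partial G\cap B_{4R}.
\end{equation}
No regularity of $G$ is assumed. We fix $\mu\in\R$ with $4R|\mu|\le1$. For $|y|\le2$, let $T^y_t$ be the flow of the vector field $x\mapsto y+\mu x$. Each $T^y_t$ is the composition of a dilation of ratio $e^{\mu t}$ and a translation. Inside $B_{4R}$ the trajectories have speed at most $3$.

\begin{definition}
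A set $Y\subset\overline{B_2}$ is \emph{admissible} if there is $t_*>0$ such that
\[
u(T^y_tx)\le v(x)
\]
whenever $y\in Y$, $0\le t\le t_*$, and $T^y_\tau x\in\overline G\cap B_R$ for all $\tau\in[0,t]$.
\end{definition}

\begin{proposition}\label{prop:slide}
The set $Y$ is admissible under either of the following hypotheses, in which $c\in(0,1]$.
\begin{enumerate}[label=\rm(\Alph*)]
\item For all sufficiently small $\eps>0$, all $y\in Y$, $x\in B_{2R}$ and $\ell\in[\inf_{B_{4R}}u,\sup_{B_{4R}}v]$,
\[
e^{p\mu\eps}\big(g(T^y_\eps x)-\Lambda\ell\big)\le g(x)-\Lambda\ell-c\eps .
\]
\item $\mu=0$, $g\in C^1$, $Y+\overline{B_\lambda}\subset\overline{B_2}$ for some $\lambda\in(0,1]$, and for some $m\ge0$
\[
y\cdot Dg(x)\le-c\,d(x)^m\qquad\text{for all }x\in G,\ y\in Y+\overline{B_\lambda}.
\]
Here $d\ge0$ is a $1$-Lipschitz function with $|\{d<\tau\}\cap B_{4R}|\le C_1\tau$ for all $\tau>0$.
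\end{enumerate}
\end{proposition}

The rest of the section proves this proposition.

\subsection{A family of intermediate solutions}
Let $\delta\in(0,\frac18]$; it will be chosen at the end. By \eqref{eq:G}, the set
\[
\{x\in\overline G\cap\overline{B_{2R}}:\ |Du(x)|\ge\delta\}
\]
is a compact subset of $G$. Enclose it in a compact set $M\subset G\cap B_{3R}$ which is the closure of a nonempty smooth open set, and put $D=B_{3R}\setminus M$. For $0\le s\le1$ define $u_s$ on $\overline{B_{3R}}$ by
\[
\LL u_s=g\ \text{ in }D,\qquad u_s=u+s\ \text{ on }M,\qquad u_s=u\ \text{ on }\partial B_{3R}.
\]
Adding a positive constant to a solution gives a supersolution, because $\Lambda\ge0$. So \ref{F1} gives
\[
u_0=u,\qquad u_s\le u_{s'}\le u_s+(s'-s)\quad(s\le s'),\qquad u_s\le v\quad\text{if }s\le\min_M(v-u).
\]
By \ref{F2} the family is bounded in $C^{1,\alpha}(\overline D)$ for some $\alpha>0$. Consequently $s\mapsto u_s$ is uniformly continuous with values in $C^1(\overline D)$, and the $u_s$ have a common Lipschitz constant $L>0$ on $B_{3R}$. Fix $s_0>0$ such that $2s_0\le\min\{1,\min_M(v-u)\}$ and
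\begin{equation}\label{eq:smallgrad}
|Du_s|\le2\delta\quad\text{in }(G\cap B_{2R})\setminus M,\qquad0\le s\le s_0 .
\end{equation}
At a point of $\partial G\cap B_{3R}$ the nonnegative function $u_s-u$ vanishes, since $u_s\le v$. Hence
\begin{equation}\label{eq:bdry}
Du_s=0\quad\text{on }\partial G\cap B_{3R},\qquad0\le s\le s_0 .
\end{equation}

For small $\eps>0$, $0\le s\le s_0$ and $|y|\le2$, define on $B_{2R}$
\[
U=u_s\circ T^y_\eps,\qquad V=u_{s+9L\eps},\qquad Q=Q_{\eps,s,y}=\frac{U-V}{\eps}.
\]

\begin{lemma}\label{lem:sum}
Suppose that for every $k>0$ and all sufficiently small $\eps$ one has $Q_{\eps,s,y}\le k$ in $G\cap B_R$, for all $s\in[0,s_0]$ and $y\in Y$. Then $Y$ is admissible.
\end{lemma}

\begin{proof}
By continuity the bound holds in $\overline G\cap B_R$. Let $t_*=s_0/(9L)$ and let $x,y,t$ be as in the definition, with $t>0$. Put $\eps=t/n$, $x_j=T^y_{t-j\eps}x$ and $s_j'=9Lj\eps$. For $n$ large and $0\le j<n$,
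\[
u_{s'_j}(x_j)=u_{s'_j}(T^y_\eps x_{j+1})\le u_{s'_{j+1}}(x_{j+1})+k\eps .
\]
Summing over $j$ gives $u(T^y_tx)\le u_{9Lt}(x)+kt\le v(x)+kt$. Now let $k\to0$.
\end{proof}

\subsection{The energy inequality for one step}
The next lemma says that the gradient is bounded from below wherever a step fails.

\begin{lemma}\label{lem:step}
Let $k>0$. The following holds for all sufficiently small $\eps$, uniformly in $s\in[0,s_0]$ and $|y|\le2$. If $x\in\overline G\cap B_{2R}$ and $Q(x)\ge k$, then $\overline{B_{3\eps}(x)}\subset G\cap D$, and
\begin{gather}
\tfrac14Q(x)\le|Du_s(x)|\le2\delta,\label{eq:step1}\\
|Du_s(z)-Du_s(x)|\le\tfrac13|Du_s(x)|\qquad\text{for }|z-x|\le3\eps,\label{eq:step2}\\
|Du_s(x)|\le|DU(x)|+|DV(x)|\le3|Du_s(x)| .\label{eq:step3}
\end{gather}
\end{lemma}

\begin{proof}
Suppose $z\in M$ and $|z-x|\le3\eps$. Since $|T^y_\eps x-z|\le6\eps$,
\[
\eps Q(x)\le u_s(z)+6L\eps-\big(u_{s+9L\eps}(z)-3L\eps\big)=0 ,
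\]
a contradiction. Thus $\overline{B_{3\eps}(x)}\subset D$. For small $\eps$, uniform continuity gives
\begin{equation}\label{eq:mod}
|Du_{s'}(z)-Du_s(x)|\le k/12\qquad\text{if }|z-x|\le3\eps,\ |s'-s|\le9L\eps .
\end{equation}
As $V\ge u_s$, we obtain
\[
Q(x)\le\frac{u_s(T^y_\eps x)-u_s(x)}{\eps}\le3|Du_s(x)|+\frac k4 .
\]
Hence $|Du_s(x)|\ge Q(x)/4\ge k/4$, and \eqref{eq:step2} follows from \eqref{eq:mod}. In particular $Du_s\ne0$ on $\overline{B_{3\eps}(x)}$. By \eqref{eq:bdry} this ball misses $\partial G$, so it lies in $G$, and \eqref{eq:smallgrad} completes the proof of \eqref{eq:step1}. Finally $DU(x)=e^{\mu\eps}Du_s(T^y_\eps x)$, so \eqref{eq:step3} follows from \eqref{eq:mod} once $\frac12\le e^{\mu\eps}\le\frac54$.
\end{proof}

Let $k$ and $\eps$ be as in Lemma \ref{lem:step}. For $k'\ge k$, let $Z_{k'}$ be equal to $(Q-k')^+$ in $G\cap B_{2R}$ and to $0$ in the rest of $B_{2R}$. Since $Q<k$ on $\partial G\cap B_{2R}$, this function is Lipschitz. In a neighbourhood of its support both $x$ and $T^y_\eps x$ belong to $D$, and therefore
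\[
-\Lp V=g-\Lambda V,\qquad-\Lp U=e^{p\mu\eps}\big(g\circ T^y_\eps-\Lambda U\big).
\]
Put
\[
\rho=(|DU|+|DV|)^{p-2},\qquad
\Theta=\frac{g-\Lambda U-e^{p\mu\eps}(g\circ T^y_\eps-\Lambda U)}{\eps}.
\]
Write $Z=Z_{k'}$ and test the two equations with $Z\eta^2$, where $\eta\in C_c^\infty(B_{2R})$. As $U\ge V$ on the support of $Z$ and $\Lambda\ge0$,
\[
\int\big(A(DU)-A(DV)\big)\cdot D(Z\eta^2)\le-\eps\int\Theta Z\eta^2 .
\]
On $\{Z>0\}$ we have $DU-DV=\eps DZ$. By \eqref{eq:vector} and Young's inequality,
\begin{equation}\label{eq:cacc}
\frac{c_p}2\int\rho|DZ|^2\eta^2+\int\Theta Z\eta^2\le C(p)\int\rho Z^2|D\eta|^2 .
\end{equation}
Lemma \ref{lem:step} also shows that on $\{Z>0\}$
\[
Z\le8\delta\le1,\qquad\tfrac14Z\le|DU|+|DV|\le6\delta\le1 .
\]
Whether $p<2$ or $p\ge2$, it follows that $\rho\ge c(p)Z^{p_+-2}$ and $\rho Z^2\le C(p)Z^{p_-}$. Thus:
\begin{equation}\label{eq:implies}
\text{if $\Theta\ge c'>0$ on $\{Z>0\}\cap B$ for a ball $B\subseteq B_{2R}$, then \eqref{eq:deadhyp} holds in $B$ with constant $c'$.}
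\end{equation}
The constant $C_0$ here depends only on $p$. In particular the numbers $\sigma_0,\kappa$ of Lemma \ref{lem:dead} do not depend on $\delta$, $M$ or $L$.

\subsection{Proof of Proposition \ref{prop:slide}}

\begin{proof}[Proof under hypothesis {\rm(A)}]
The values of $U$ lie between $\inf u$ and $\sup v$, so $\Theta\ge c$ in $B_{2R}$. Choose $\delta$ with $8\delta\le\sigma_0(cR)^\kappa$. By \eqref{eq:implies} and Lemma \ref{lem:dead}, $Z_k=0$ in $B_R$ for every $k>0$ and all small $\eps$. Lemma \ref{lem:sum} applies.
\end{proof}

\begin{proof}[Proof under hypothesis {\rm(B)}]
For $j\ge1$ put
\[
Y_j=Y+\overline{B_{\lambda/j}},\qquad r_j=R\Big(1+\frac1j\Big),\qquad\sigma_j=8\delta\Big(\frac34\Big)^{j-1}.
\]
We show by induction that, if $\delta$ is small enough, then for every $j$:
\begin{itemize}[leftmargin=3em]
\item[$(P_j)$] for all sufficiently small $\eps$, one has $Q_{\eps,s,y}\le\sigma_j$ in $G\cap B_{r_j}$, for all $s\in[0,s_0]$ and $y\in Y_j$.
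\end{itemize}
This implies the hypothesis of Lemma \ref{lem:sum}. Statement $(P_1)$ follows from \eqref{eq:step1} with $k=8\delta$.

Assume $(P_j)$. Let $y\in Y_{j+1}$ and $k=\sigma_j/2$, let $\eps$ be small, and set
\[
Z=Z_k,\qquad E=\{Z>0\}\cap B_{r_j},\qquad\lambda_j=\frac{\lambda}{j(j+1)},\qquad\varrho_j=\frac{R}{4j(j+1)} .
\]
For $x\in E$ the segment from $x$ to $x+\eps y$ lies in $G$, by Lemma \ref{lem:step}. Hence
\begin{equation}\label{eq:Theta}
\Theta(x)=-\int_0^1y\cdot Dg(x+\eps ty)\,dt\ge c\int_0^1d(x+\eps ty)^m\,dt\ge0\qquad(x\in E).
\end{equation}

\emph{Step 1: the ellipticity ratio on $E$.} Let $x\in E$ and $y'=y+\lambda_jDu_s(x)/|Du_s(x)|$. Then $y'\in Y_j$. By $(P_j)$ and \eqref{eq:step2},
\[
\frac{\sigma_j}2\ge Q_{\eps,s,y'}(x)-Q_{\eps,s,y}(x)=\frac{u_s(x+\eps y')-u_s(x+\eps y)}{\eps}\ge\frac23\lambda_j|Du_s(x)| .
\]
Together with \eqref{eq:step1} and \eqref{eq:step3}, this gives
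\[
\frac{\sigma_j}8\le|DU|+|DV|\le\frac{3\sigma_j}{\lambda_j}\qquad\text{on }E .
\]
Now use \eqref{eq:cacc} for all levels $k'\ge k$, and drop the term containing $\Theta$. We find that $Z$ satisfies the hypothesis of Lemma \ref{lem:DG} in every ball contained in $B_{r_j}$, with $\Gamma=C(p)\lambda_j^{-|p-2|}$.

\emph{Step 2: the measure of $E$.} Define $\tau_j$ by $\sigma_j=\sigma_0(c\,\tau_j^{m+1})^\kappa$. The numbers $\tau_j$ decay geometrically, and $\tau_1\to0$ as $\delta\to0$. For small $\delta$ we therefore have $\tau_j\le\varrho_j$ for all $j$.

Let $x\in B_{r_{j+1}}$, and let $z\in B_{2\varrho_j}(x)$ satisfy $d(z)\ge4\tau_j$. The ball $B_{2\tau_j}(z)$ lies in $B_{r_j}$. If $2\eps\le\tau_j$, then \eqref{eq:Theta} gives $\Theta\ge c\tau_j^m$ on its intersection with $E$. By \eqref{eq:implies} and Lemma \ref{lem:dead}, $Z(z)=0$. Hence
\[
|E\cap B_{2\varrho_j}(x)|\le|\{d<4\tau_j\}\cap B_{4R}|\le4C_1\tau_j .
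\]

\emph{Step 3: conclusion.} For $x\in B_{r_{j+1}}$, Lemma \ref{lem:DG} gives
\[
Z(x)^2\le C\lambda_j^{-N|p-2|}\varrho_j^{-N}\,\tau_j\,\sigma_j^2 ,
\]
where $C$ depends only on $N,p,C_1$. The factor in front of $\tau_j$ grows polynomially in $j$ and does not depend on $\delta$. So for one sufficiently small $\delta$ and all $j$, the right-hand side is at most $(\sigma_j/4)^2$. Then $Q\le\frac34\sigma_j$ in $G\cap B_{r_{j+1}}$, which is $(P_{j+1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first consider two bounded weak solutions $u\le v$ of $\LL u=g=\LL v$ in a ball $B$, and write $P=\{x\in B:u(x)<v(x)\}$. By \ref{F3},
\begin{equation}\label{eq:P}
u=v\quad\text{and}\quad Du=Dv=0\qquad\text{on }\partial P\cap B .
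\end{equation}
Let $\alpha$ be such that $u,v\in C^{1,\alpha}_{\rm loc}(B)$, and let $\gamma$ be given by Lemma \ref{lem:cone}. Suppose that the origin belongs to $\partial P\cap B$. Then $v-v(0)=O(|x|^{1+\alpha})$, and Lemma \ref{lem:cone} shows that
\begin{equation}\label{eq:nocone}
\text{there is no cone $\CC(e,\gamma,r)$ in which both $v\ge v(0)$ and $-\Lp v>0$.}
\end{equation}
Each argument below ends by producing such a cone. Note that the substitution
\begin{equation}\label{eq:flip}
(u,v,g)\longmapsto(-v,-u,-g)
\end{equation}
preserves the setting and the set $P$.

\subsection{Nondegenerate sources}

\begin{proposition}\label{prop:sol}
Assume either that
\begin{enumerate}[label=\rm(\alph*)]
\item $g$ is Lipschitz and $g-\Lambda u$ has no zeros in $B$, or that
\item $g\in C^1(B)$ and $Dg$ has no zeros in $B$.
\end{enumerate}
Then $u\equiv v$ or $u<v$ in $B$.
\end{proposition}

\begin{proof}
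Suppose that $\partial P\cap B\ne\emptyset$.

(a) There is a ball $B'\subset P$ whose boundary contains a point of $\partial P\cap B$. Take that point as the origin. By \eqref{eq:flip} we may assume that $f_0:=g(0)-\Lambda v(0)>0$. Choose $\mu<0$ with $\frac14p|\mu|f_0\ge3\operatorname{Lip}(g)+1$. Then choose $R$ so small that $4R|\mu|\le1$, $B_{4R}\subset B$, and
\[
g(x)-\Lambda\ell\ge f_0/2\qquad\text{for }x\in B_{4R},\quad\inf_{B_{4R}}u\le\ell\le\sup_{B_{4R}}v .
\]
For $|y|\le1$, $x\in B_{2R}$ and small $\eps$,
\[
e^{p\mu\eps}\big(g(T^y_\eps x)-\Lambda\ell\big)\le g(T^y_\eps x)-\Lambda\ell-\tfrac14p|\mu|f_0\,\eps\le g(x)-\Lambda\ell-\eps .
\]
The set $G=P\cap B_{4R}$ satisfies \eqref{eq:G}, by \eqref{eq:P}. By Proposition \ref{prop:slide}(A), $Y=\overline{B_1}$ is admissible.

Let $x\in B'$ be close to $0$ and let $y=-x/|x|$. The trajectory $T^y_tx$ runs along the segment from $x$ to $0$, which lies in $\overline G$, and reaches $0$ at a time $t\le|x|$. Hence $v(x)\ge u(0)=v(0)$. Moreover $-\Lp v>0$ in $B_{4R}$. If $e$ is the inner normal of $B'$ at $0$, then $\CC(e,\gamma,r)\subset B'$ for small $r$. This contradicts \eqref{eq:nocone}.

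(b) Take any point of $\partial P\cap B$ as the origin, and let $\phi=g-\Lambda u\in C^1$. By part (a), applied in small balls, $\phi=0$ on $\partial P\cap B$. By \eqref{eq:P}, $D\phi(0)=Dg(0)\ne0$. So the hypersurface $\{\phi=0\}$ divides a neighbourhood of $0$ into two connected open pieces, neither of which meets $\partial P$. The open set $P$ meets one of these pieces and hence contains it.

Let $e=Dg(0)/|Dg(0)|$. We have shown that, for small $r$, $P$ contains $\CC(e,\gamma,r)$ or $\CC(-e,\gamma,r)$. Since \eqref{eq:flip} reverses $e$, we may assume the former. Put $\mu=0$ and
\begin{equation}\label{eq:Y}
Y=\{y:\ |y|=1,\ y\cdot e\le-\gamma\}.
\end{equation}
If $R$ is small, then $y\cdot Dg\le-c<0$ in $B_{4R}$ for all $y\in Y$. By Proposition \ref{prop:slide}(A) with $G=P\cap B_{4R}$, the set $Y$ is admissible. Taking $y=-x/|x|$ and $t=|x|$, we get $v(x)\ge u(0)=v(0)$ in $\CC(e,\gamma,r)$ for small $r$. After decreasing $r$, we also have in this cone
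\[
-\Lp v=g-\Lambda v=Dg(0)\cdot x+o(|x|)>0 .
\]
This contradicts \eqref{eq:nocone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $\Lambda\ge0$ be a Lipschitz constant of $f$ near $(x_0,t_0)$, and set $g(x)=f(x,u(x))+\Lambda u(x)$. Near $x_0$ we have
\[
\LL u\le g\le f(x,v)+\Lambda v\le\LL v .
\]
If $Du(x_0)\ne0$ we conclude by \ref{F3}. Let $Du(x_0)=0$. In case (i), $g$ is Lipschitz, and $g(x)\ne\Lambda\ell$ for $x$ near $x_0$ and $u(x)\le\ell\le v(x)$. In case (ii), $g$ is of class $C^1$ near $x_0$ and $Dg(x_0)=D_xf(x_0,t_0)\ne0$.

For small $r$, let $\bar u$ and $\bar v$ solve $\LL w=g$ in $B_r(x_0)$ with boundary values $u$ and $v$ respectively. By \ref{F1},
\begin{equation}\label{eq:replace}
u\le\bar u\le\bar v\le v\qquad\text{in }B_r(x_0).
\end{equation}
So $\bar u(x_0)=\bar v(x_0)$, and Proposition \ref{prop:sol} gives $\bar u\equiv\bar v$. Therefore $u=v$ on $\partial B_r(x_0)$. This holds for all small $r$.
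\end{proof}

\subsection{Zeros of finite order}
Now let $\Lambda=0$ and $g=f\in C^\infty$, with no zero of infinite order. We keep the notation $u,v,B,P$ from the beginning of the section.

\begin{lemma}\label{lem:hyper}
Let $\phi$ be smooth near $x_1\in B$, with $\phi(x_1)=0$ and $D\phi(x_1)\ne0$. Suppose that, near $x_1$, the function $f$ vanishes to order exactly $m\ge1$ at every point of $\Sigma=\{\phi=0\}$. Then the two inclusions $\Sigma\subset\partial P$ and $\{\phi>0\}\subset\overline P$ cannot both hold near $x_1$.
\end{lemma}

\begin{proof}
Suppose that they do. Take $x_1=0$, and multiply $\phi$ by a positive constant so that $|D\phi|\le1$ near $0$. By Taylor's formula in coordinates in which $\phi$ is one of the variables, $f=\phi^mh$ with $h$ smooth and $h(0)\ne0$. By \eqref{eq:flip} we may assume $h(0)>0$.

For small $R$ put $G=P\cap\{\phi>0\}\cap B_{4R}$. Then $\partial G\cap B_{4R}\subset\partial P$, so \eqref{eq:G} holds, and $\overline G$ contains $\{\phi\ge0\}\cap B_{4R}$. Let $e=D\phi(0)/|D\phi(0)|$, let $Y$ be as in \eqref{eq:Y}, and let $\lambda=\gamma/2$. For $y\in Y+\overline{B_\lambda}$ we have $y\cdot e\le-\gamma/2$. Hence, if $R$ is small,
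\[
y\cdot Df=\phi^{m-1}\big(mh\,y\cdot D\phi+\phi\,y\cdot Dh\big)\le-c\,|\phi|^{m-1}\qquad\text{in }G .
\]
Proposition \ref{prop:slide}(B), with $d=|\phi|$, shows that $Y$ is admissible. For small $r$ the cone $\CC(e,\gamma,r)$ lies in $\{\phi>0\}$. As before, $v\ge u(0)=v(0)$ in this cone, while $-\Lp v=f>0$ there. This contradicts \eqref{eq:nocone}.
\end{proof}

\begin{proposition}\label{prop:finite}
If $P\ne\emptyset$, then $P$ is dense in $B$. If moreover $N=2$, then $P=B$.
\end{proposition}

\begin{proof}
We begin with an observation on an arbitrary nonempty set $E\subset\partial P\cap B$. By Proposition \ref{prop:sol}(a), $f$ vanishes on $E$. Choose $x_0\in E$ at which the order of vanishing takes its least value $m\ge1$ on $E$. Some partial derivative $\phi$ of $f$ of order $m-1$ has $D\phi(x_0)\ne0$. Let $\mathcal O\Subset B$ be a neighbourhood of $x_0$ in which $D\phi\ne0$, and which is a cube in coordinates that have $\phi$ as one of the variables. Then
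\[
E\cap\mathcal O\subset\Sigma:=\{\phi=0\}\cap\mathcal O,
\]
and $f$ vanishes to order exactly $m$ at every point of $E\cap\mathcal O$.

Suppose that $P$ is not dense, and apply the observation to $E=\partial(\overline P)\cap B$. Each of the two components of $\mathcal O\setminus\Sigma$ lies either in $\overline P$ or in $B\setminus\overline P$. The open sets $P$ and $B\setminus\overline P$ both meet $\mathcal O$, so both cases occur. Hence $\Sigma\subset E$. After changing the sign of $\phi$ if necessary, $\{\phi>0\}\cap\mathcal O\subset\overline P$. This contradicts Lemma \ref{lem:hyper}.

Thus $P$ is dense, and $B\setminus P=\partial P\cap B$. Let $N=2$, suppose that $E=B\setminus P$ is nonempty, and apply the observation again. By Lemma \ref{lem:hyper}, $E$ contains no arc of the curve $\Sigma$. So there are points of $\Sigma\setminus E$ on both sides of $x_0$. Let $D\Subset\mathcal O$ be a coordinate rectangle containing $x_0$ whose boundary meets $\Sigma$ only at two such points. Then $v\ge u+c$ on $\partial D$ for some $c>0$. By \ref{F1} the same holds at $x_0$, a contradiction.
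\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $K=\{u=v\}$. For $x_0\in K$ and $B_r(x_0)\Subset\Omega$, define $\bar u,\bar v$ as in \eqref{eq:replace}, with $\Lambda=0$ and $g=f$. They agree on $K\cap B_r(x_0)$.

If $N=2$, Proposition \ref{prop:finite} gives $\bar u\equiv\bar v$. So $u=v$ on $\partial B_r(x_0)$ for all small $r$. Thus $K$ is open and closed in $\Omega$, and it is empty since $u\not\equiv v$.

Let $N\ge3$. If $x_0\in\Omega$ lies in the closure of the interior of $K$, then $\bar u=\bar v$ on a nonempty open set. Proposition \ref{prop:finite} again gives $\bar u\equiv\bar v$, and $x_0$ is an interior point of $K$. Since $\Omega$ is connected and $K\ne\Omega$, the interior of $K$ is empty. Theorem \ref{thm:main1} now gives $K\subset\{f=0,\ Df=0\}$. Finally, every zero of $f$ is a regular zero of $f$ or of one of its partial derivatives. Hence $\{f=0\}$ lies in a countable union of smooth hypersurfaces and has measure zero.
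\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sec:appl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary \ref{cor:plane}]
A real analytic $f\not\equiv0$ has no zero of infinite order, so Theorem \ref{thm:main2}(i) applies. If $f\equiv0$, two ordered $p$-harmonic functions in a planar domain which touch must coincide \cite[Theorem 2]{Man}. The replacement \eqref{eq:replace} extends this to subsolutions and supersolutions. The negative statement is Theorem \ref{thm:main3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
Write $F=-\Lp w$, a locally Lipschitz function, and set
\[
f(x,t)=F(x)+\Lambda\big(w(x)-t\big).
\]
Then \eqref{eq:Lambda} implies \eqref{eq:main}. It suffices to show that $u\equiv v$ near each contact point $x_0$. If $Dw(x_0)\ne0$ this is \ref{F3}, since $\Lambda$ may be increased in \eqref{eq:Lambda}. If $Dw(x_0)=0$, then at $(x_0,w(x_0))$ we have $f=F(x_0)$, and $D_xf=DF(x_0)$ when $F\in C^1$.

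In case (a), $F(x_0)\ne0$. In case (b), either $F(x_0)\ne0$, or $a(x_0)=0$ and $DF(x_0)=h(w(x_0))Da(x_0)\ne0$. In case (c), Sard's theorem shows that $0$ is a regular value of $f_0+c$ for almost every $c$. In all three cases Theorem \ref{thm:main1} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the hypotheses}\label{sec:counter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We choose $u$ first and define $f=-\Lp u$. The weight $|Du|^{p-2}$ will have infinitely many ridges, roughly parallel to $\{x_1=0\}$ and accumulating there. They conduct a positive perturbation out of the domain before it reaches that line. Highly conducting channels of this kind are known from counterexamples for linear degenerate equations; see \cite{FSS}. Here the weight must in addition come from a $p$-superharmonic function, and the perturbation must stay much smaller than $|Du|$.

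\begin{proof}[Proof of Theorem \ref{thm:main3}]
It suffices to treat $N=2$, since dummy variables can be added. Write $r=|x_1|$ and $z=x_2\in[-1,1]$. All functions in Steps 1--4 are even in $x_1$, and we compute in $\{x_1>0\}$. Put
\[
\varsigma=\operatorname{sgn}(2-p),\qquad\lambda=|p-2|(p-1),\qquad\beta=\frac{\lambda}{8p}.
\]
Fix a smooth $2\pi$-periodic function $\zeta\not\equiv0$ with $0\le\zeta\le1$, supported in $\{\theta:\varsigma\cos\theta\ge\frac12\}$. For $n\ge60$ define
\[
S=\frac{\sin(n\log r)+z-3}{r^3},\qquad
W=\varsigma z-\beta n\int_r^1\frac{\zeta(n\log\xi)^2}{\xi^4}\,d\xi .
\]

\emph{Step 1: the two exponents.} We have $-5r^{-3}\le S\le-r^{-3}$. For $r\le\frac12$,
\[
n\int_r^{2r}\frac{\zeta(n\log\xi)^2}{\xi^4}\,d\xi\ge\frac1{8r^3}\Big\lfloor\frac{n\log2}{2\pi}\Big\rfloor\int_0^{2\pi}\zeta^2 .
\]
We fix $n$ so large that $W\le1-6r^{-3}$ for $r\le\frac12$. Then
\begin{equation}\label{eq:WS}
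W-S\le1-r^{-3}.
\end{equation}
From now on constants may depend on $p$, $n$ and $\zeta$. We have
\[
S_z=r^{-3},\qquad|S_r-nr^{-4}\cos(n\log r)|\le15r^{-4},\qquad W_z=\varsigma,\qquad W_r=\beta nr^{-4}\zeta(n\log r)^2 .
\]
Consequently
\begin{equation}\label{eq:sign}
0\le W_r\le\beta nr^{-4},\qquad\quad\varsigma S_r\ge\tfrac14nr^{-4}\quad\text{wherever }W_r\ne0,
\end{equation}
and
\begin{equation}\label{eq:sizes}
r^{-3}\le|DS|\le Cr^{-4},\qquad|D^2S|\le Cr^{-5},\qquad|D^2W|\le Cr^{-5}\zeta(n\log r)\le Cr^{-3}W_r^{1/2}.
\end{equation}

\emph{Step 2: the source.} Let $u=-e^S$ and
\[
f=-\Lp u=e^{(p-1)S}\big((p-1)|DS|^p+\Lp S\big).
\]
By \eqref{eq:sizes}, $|\Lp S|\le Cr^{-5}|DS|^{p-2}\le Cr|DS|^p$. So $f>0$ for small $r>0$. Every derivative of $u$, $f$ and $e^W$ is bounded by a negative power of $r$ times $e^{-c/r^3}$. These three functions therefore extend smoothly by zero to $\{x_1=0\}$.

\emph{Step 3: the linearized inequality.} We have $DA(\xi)=|\xi|^{p-2}a(\xi)$, where $a(\xi)=I+(p-2)|\xi|^{-2}\xi\otimes\xi$. In particular $a(\xi)\xi=(p-1)\xi$ and $DA(Du)=e^{(p-2)S}DA(DS)$. Hence
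\begin{equation}\label{eq:lin}
\Div\big(DA(Du)De^W\big)=e^{(p-2)S+W}|DS|^{p-2}\,(\mathcal M+\mathcal E),
\end{equation}
where
\[
\mathcal M=a(DS)DW\cdot DW+(p-2)(p-1)\,DS\cdot DW,\qquad\mathcal E=|DS|^{2-p}\Div\big(DA(DS)DW\big).
\]
By \eqref{eq:sign} and the choice of $\beta$,
\[
\mathcal M\le p(W_r^2+1)-\lambda\Big(\frac n4r^{-4}W_r+r^{-3}\Big)\le p-\lambda\Big(\frac n8r^{-4}W_r+r^{-3}\Big).
\]
By \eqref{eq:sizes},
\[
|\mathcal E|\le C\Big(\frac{|D^2S|}{|DS|}|DW|+|D^2W|\Big)\le Cr^{-2}(W_r+1)+Cr^{-3}W_r^{1/2}\le Cr^{1/2}\big(r^{-4}W_r+r^{-3}\big).
\]
Thus $\mathcal M+\mathcal E\le-1$ for small $r$. This is where $p\ne2$ is used.

\emph{Step 4: a supersolution.} Let $\bar v=u+e^W$ and $h=e^{W-S}DW$, so that $D\bar v=-e^S(DS-h)$. By \eqref{eq:WS}, $|h|\le\frac12|DS|$ for small $r$. Taylor's formula gives
\[
\mathcal R:=A(D\bar v)-A(Du)-DA(Du)De^W=-e^{(p-1)S}\int_0^1(1-t)\,D^2A(DS-th)[h,h]\,dt .
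\]
Differentiating this expression, we find an exponent $m$ such that
\[
|\Div\mathcal R|\le Cr^{-m}e^{(p-1)S}e^{2(W-S)}=Cr^{-m}e^{W-S}\,e^{(p-2)S+W}.
\]
By \eqref{eq:WS} and \eqref{eq:sizes}, the right-hand side is at most $e^{(p-2)S+W}|DS|^{p-2}$ for small $r$. Together with \eqref{eq:lin} and Step 3, this gives $r_*>0$ such that
\[
-\Lp\bar v\ge f>0\qquad\text{for }0<|x_1|\le r_* .
\]
The fields $A(Du)$ and $A(D\bar v)$ are continuous and vanish on $\{x_1=0\}$. So $u$ is a weak solution, and $\bar v$ a weak supersolution, in the whole rectangle $\Omega=(-r_*,r_*)\times(-1,1)$.

\emph{Step 5: the second solution.} Let $v$ solve $-\Lp v=f$ in $\Omega$ with boundary values $\bar v$. By \ref{F1} and \ref{F2}, $v\in C^1(\Omega)$ and $u\le v\le\bar v$. Hence $v=u$ and $Dv=Du=0$ on $\{x_1=0\}$.

In each of the two halves of $\Omega\setminus\{x_1=0\}$ we have $Du\ne0$. By \ref{F3}, either $v>u$ or $v\equiv u$ in that half. The second alternative is impossible, because $v-u$ has the positive trace $e^W$ on $\{|x_1|=r_*\}$.

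Finally let $\tilde v=u$ for $x_1\le0$ and $\tilde v=v$ for $x_1>0$. This function is of class $C^1$, and $A(D\tilde v)$ is continuous across $\{x_1=0\}$. It is therefore a weak solution in $\Omega$.
\end{proof}

\begin{remark}[Double zeros]\label{rem:double}
Let $p=4$ and $f(x,t)=-18x_1^2-42t$. Then $u=-x_1^2$ and $v=-\frac12x_1^2$ both solve $-\Lp w=f(x,w)$, and they touch exactly on $\{x_1=0\}$. This is an absorption example of the type found in \cite{CT}. At the contact points $f$ and $D_xf$ vanish, but $D_x^2f$ does not. So hypothesis (ii) of Theorem \ref{thm:main1} cannot be relaxed to second order, and Theorem \ref{thm:main2} does not extend to all sources depending on $u$.
\end{remark}

\begin{remark}[Open questions]
For $f\equiv0$, translations and dilations map solutions to solutions, so $\Theta=0$ in \eqref{eq:cacc} and the dead core argument is lost. The strong comparison principle for $p$-harmonic functions in dimension $N\ge3$ thus remains open. Theorem \ref{thm:main3} shows that it cannot be proved by an argument which would apply equally to every smooth nonnegative source. For real analytic $f\not\equiv0$ and $N\ge3$, it remains to decide whether contact can occur along a continuum of degenerate zeros of $f$.
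\end{remark}

\end{document}
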